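\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{The Ramsey number of two even cycles and a clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\maketitle

\begin{abstract}
Let $r(C_4,C_4,K_t)$ be the least $N$ such that every red-blue-green coloring of the edges of $K_N$ contains a red $C_4$, a blue $C_4$ or a green $K_t$. We show that $r(C_4,C_4,K_t)=\Theta(t^2/\log^2 t)$, and we also find the order of magnitude when $C_4$ is replaced by $C_6$ or $C_{10}$. Alon and R\"odl determined the order for three or more $4$-cycles, and left a polylogarithmic gap for two. The proof locates the sparse sets of a polarity graph by a sequence of statistical tests whose sample sizes decrease geometrically.
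\end{abstract}

\section{Introduction}\label{sec:intro}

For graphs $H_1,\ldots,H_j$, the \textbf{Ramsey number} $r(H_1,\ldots,H_j,K_t)$ is the least $N$ such that every coloring of the edges of $K_N$ with $j+1$ colors contains a copy of $H_i$ in color $i$ for some $i\le j$, or a copy of $K_t$ in the last color. We keep the $H_i$ fixed and let $t\to\infty$. Logarithms are natural unless a base is shown.

Lower bounds for these numbers have been a main reason to study the $H$-free process, which inserts random edges as long as no copy of $H$ is formed. Bohman \cite{B} showed that the triangle-free process recovers Kim's theorem \cite{K} that $r(K_3,K_t)=\Theta(t^2/\log t)$. Bohman and Keevash \cite{BK} obtained lower bounds for larger cliques and for cycles. Picollelli \cite{P1} proved that the diamond-free process matches the triangle-free process in the order of its final size, and obtained the same kind of bound on its independence number.

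For the $4$-cycle the picture is different. Picollelli \cite{P2} showed that the $C_4$-free process stops with $\Theta(n^{4/3}(\log n)^{1/3})$ edges and has independence number $\Theta((n\log n)^{2/3})$. It therefore cannot come near the upper bound $r(C_4,K_t)=O(t^2/\log^2t)$ (see \cite{CLRZ}). Erd\H{o}s conjectured that this upper bound can be improved by a power of $t$.

Alon and R\"odl \cite{AR} showed that the upper bound becomes accurate when several colors are available. By overlaying randomly relabeled copies of a pseudorandom graph, they proved that $r(C_4,C_4,C_4,K_t)=\Theta(t^2/\log^2t)$. They determined $r(C_4,C_4,K_t)$ and $r(K_3,K_3,K_t)$ only up to polylogarithmic factors. Andrades, Campos and Morris \cite{ACM} recently closed the gap for two triangles. Our main result closes it for two $4$-cycles, and for the other two even cycles whose Tur\'an numbers are known up to a constant factor.

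\begin{theorem}\label{thm:main}
Let $k\in\{2,3,5\}$. Suppose that each of the graphs $H_1,H_2$ contains $C_{2k}$ and satisfies $\ex(n,H_i)=O(n^{1+1/k})$. Then
\[r(H_1,H_2,K_t)=\Theta\left(\left(\frac{t}{\log t}\right)^{k/(k-1)}\right).\]
\end{theorem}

\noindent Since $\ex(n,C_{2k})=O(n^{1+1/k})$ by \cite{BS}, this gives
\begin{gather*}
r(C_4,C_4,K_t)=\Theta\left(\frac{t^2}{\log^2t}\right),\qquad
r(C_6,C_6,K_t)=\Theta\left(\frac{t^{3/2}}{\log^{3/2}t}\right),\\
r(C_{10},C_{10},K_t)=\Theta\left(\frac{t^{5/4}}{\log^{5/4}t}\right).
\end{gather*}
The case $k=2$ also covers $K_{2,s}$ for every fixed $s\ge2$. The new part of Theorem \ref{thm:main} is the lower bound. It shows that two colors already attain the upper bound up to a constant factor. We do not settle Erd\H{o}s's conjecture, which concerns a single color.

\subsection{Comparison with the Triangle Case}

The proof in \cite{ACM} starts from a random construction of triangle-free graphs. Here we need $C_4$-free graphs with order $n^{3/2}$ edges, and the known examples are algebraic. We use polarity graphs of projective planes, which have independent sets of size of order $n^{3/4}$ \cite{MW}.

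The subsets of one such set already account for roughly the square root of $\binom nt$ independent $t$-sets, when $t$ is near $\sqrt n$. The overlay argument needs the total number to be below that square root. With three colors the corresponding requirement leaves a power of $n$ to spare for each vertex of the $t$-set. With two colors it leaves only a power of $\log n$, so we need a much more accurate count.

\subsection{Definitions}\label{sec:defs}

We allow our graphs to have loops. A graph on a set $V$ of $n$ vertices is then a symmetric $0/1$ matrix $A$, and $N(x)=\{y:A_{xy}=1\}$. It is an \textbf{$(n,d,\lambda)$-graph} if $|N(x)|=d$ for all $x$, and every eigenvalue of $A$ on the orthogonal complement of the constant vectors has absolute value at most $\lambda$. It is \textbf{linear} if $|N(x)\cap N(v)|\le1$ whenever $x\ne v$. An \textbf{independent} set spans no edge and no loop. We always write
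\[m=\frac nd\qquad\text{and}\qquad R=\lambda m=\frac{\lambda n}{d}.\]

A nonempty set $S\subseteq V$ is \textbf{stable} if
\[|N(y)\cap S|\le\frac{|S|}{16m}\qquad\text{for every }y\in S.\]
Every nonempty independent set is stable. We will see that every stable set has at most $2R$ vertices.

\subsection{Heuristic Derivation}\label{sec:heur}

This subsection is only motivation. The method of Kleitman and Winston \cite{KW} places an independent set inside a container of size $O(R)$ by naming about $m\log n$ of its vertices. This produces $\exp(O(m\log^2n))$ containers, and we need to remove one logarithm from the exponent.

Suppose that $S$ is a stable set of size about $R$, and that we already know a set $F\supseteq S$ of size $\ep n$. Take $sm$ random samples from $S$. For a vertex $x$, count the samples that are joined to $x$ by a path of length two whose midpoint lies in $F$. In a linear graph this count is binomial, with mean about $s\ep d$.

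Midpoints in $S$ have unusually few neighbors in $S$, so they lower the count. A typical $x$ has about $\lambda$ such midpoints, while a vertex of $S$ has very few. We therefore expect the vertices of $S$ to show an excess of order $s\lambda$. For $\lambda\ge\sqrt d$ this is at least $\sqrt{s/\ep}$ standard deviations. With $s=\ep^{1/4}$ the error probability is far below $\ep$, so we can halve the size of $F$ by naming only $\ep^{1/4}m$ vertices. Over all the halvings these numbers sum to $O(m)$.

If $S$ is smaller than $R$ by a factor $K$, the description becomes longer by a factor of about $\log K$. We recover this loss by taking $S$ to be the \emph{largest} stable set containing the given independent set. That choice forces the final container to be smaller by the factor $K$ as well.

The closest earlier work to this argument is the sparse-pair description theorem used by OpenAI \cite{O} to show that $r(K_5,K_t)=t^4/(\log t)^{3+o(1)}$. Two ideas we use appear there: recognizing a sparse set through a score computed from samples, and sending samples cheaply by pointing into a random list. What we add are the two-step score, the shrinking sample sizes and the extremal choice of $S$, which together give estimates with only constant-factor losses.

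\subsection{Results}\label{sec:results}

Theorem \ref{thm:main} will follow from a bound on the number of independent sets.

\begin{theorem}\label{thm:count}
There is an absolute constant $C$ with the following property. Let $G$ be a linear $(n,d,\lambda)$-graph with $d\ge2$ and $\lambda\ge\sqrt d$. For every integer $t\ge Cm\log n$, the number of independent sets of size $t$ in $G$ is at most $(30R/t)^t$.
\end{theorem}

\noindent The corresponding bound of Alon and R\"odl \cite{AR} (see also \cite{MV}) does not assume linearity, but requires $t$ to be at least of order $m\log^2n$. The main step toward Theorem \ref{thm:count} is to show that few sets are needed to contain all stable sets of a given size.

\begin{theorem}\label{thm:stable}
There is an absolute constant $C_1$ with the following property. Let $G$ be as in Theorem \ref{thm:count}, let $\sigma\le2R$ be a positive integer, and put $K=4R/\sigma$. Then there is a family of at most $K^{C_1m\log n}$ sets, each of size at most $2RK$, such that every stable set of size $\sigma$ is contained in a member of the family.
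\end{theorem}

Section \ref{sec:prelim} collects the inequalities we need. We prove Theorem \ref{thm:stable} in Section \ref{sec:stable}, Theorem \ref{thm:count} in Section \ref{sec:count}, and Theorem \ref{thm:main} in Section \ref{sec:ramsey}.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section \ref{sec:count}, $G$ is a linear $(n,d,\lambda)$-graph with $d\ge2$ and $\lambda\ge\sqrt d$. Constants in $O(\cdot)$ are absolute there.

\subsection{Spectral Inequalities}

By linearity, $n\binom d2\le\binom n2$. Hence $n\ge3$ and
\begin{equation}\label{eq:m}
m>d-1\ge\log_2d\ge1.
\end{equation}
For any $f:V\to\mathbb R$, the eigenvalue bound applied to $f$ minus its mean gives
\begin{equation}\label{eq:spec}
\sum_{x\in V}\Big((Af)(x)-\frac1m\sum_{y\in V}f(y)\Big)^2\le\lambda^2\sum_{y\in V}f(y)^2.
\end{equation}
Taking $f$ to be an indicator function yields the next lemma.

\begin{lemma}\label{lem:mix}
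Let $T\subseteq V$ be nonempty and let $a>0$. At most $R^2/(a^2|T|)$ vertices $y$ satisfy
\[\Big||N(y)\cap T|-\frac{|T|}m\Big|\ge a\,\frac{|T|}m.\]
\end{lemma}

\noindent If $S$ is stable, then Lemma \ref{lem:mix} with $T=S$ and $a=1/2$ gives $|S|\le4R^2/|S|$. Thus $|S|\le2R$.

\subsection{A Tail Bound}

We use Chernoff's inequality in the following form.

\begin{lemma}\label{lem:chernoff}
Let $Y$ be a binomial random variable, let $\tau\ge0$ and $a>0$, and put $\pi=\exp(-a^2/(2(\tau+a)))$. If $\E Y\le\tau-a$, then $\Pr(Y\ge\tau)\le\pi$. If $\E Y\ge\tau+a$, then $\Pr(Y\le\tau)\le\pi$.
\end{lemma}

\begin{proof}
Put $b=|\E Y-\tau|\ge a$. By \cite[Theorem 2.1]{JLR}, the first probability is at most $\exp(-b^2/(2(\E Y+b/3)))\le\exp(-b^2/(2\tau))$, and the second is at most $\exp(-b^2/(2(\tau+b)))$. Both are at most $\pi$, since $b^2/(\tau+b)$ increases with $b$.
\end{proof}

\section{Locating a Stable Set - Proof of Theorem \ref{thm:stable}}\label{sec:stable}

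Fix $\sigma$, and note that $K=4R/\sigma\ge2$. Say that a set $F$ \textbf{covers} a stable set $S$ of size $\sigma$ if $|F\cap S|\ge\sigma/2$. We will first find a cover of small density, then halve it repeatedly, and finally pass from a cover to a superset of $S$.

Fix an absolute constant $0<c_0\le1/32$ such that
\begin{equation}\label{eq:c0}
\exp\left(-\ep^{-1/2}/512\right)\le\ep/16\qquad\text{for all }0<\ep\le c_0,
\end{equation}
and put $\ep_0=c_0K^{-8}$.

\subsection{The One-Step Test}

For a sequence $\mathbf v=(v_1,\ldots,v_u)\in V^u$, let
\[X(\mathbf v)=\Big\{y\in V:\ |\{i:v_i\in N(y)\}|\le\frac u{4m}\Big\}.\]

\begin{lemma}\label{lem:sample}
Let $S$ be stable of size $\sigma$, and let $T\subseteq S$ with $|T|\ge\sigma/2$. There is a set $\Lambda\supseteq S$ with $|\Lambda|\le2RK$ such that, for $\mathbf v$ uniform in $T^u$,
\begin{align*}
\Pr(y\notin X(\mathbf v))&\le e^{-u/(48m)}\qquad\text{for }y\in S,\text{ and}\\
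\Pr(y\in X(\mathbf v))&\le e^{-u/(48m)}\qquad\text{for }y\notin\Lambda.
\end{align*}
\end{lemma}

\begin{proof}
Let $\Lambda=\{y:|N(y)\cap T|\le|T|/(2m)\}$. By Lemma \ref{lem:mix},
\[|\Lambda|\le4R^2/|T|\le8R^2/\sigma=2RK.\]
Each $y\in S$ has at most $\sigma/(16m)\le|T|/(8m)$ neighbors in $T$, so $S\subseteq\Lambda$.

Put $s=u/m$. The number of $i$ with $v_i\in N(y)$ is binomial. Its mean is at most $s/8$ for $y\in S$, and at least $s/2$ for $y\notin\Lambda$. Apply Lemma \ref{lem:chernoff} with $\tau=s/4$ and $a=s/8$.
\end{proof}

\subsection{The Two-Step Test}

Let $F\subseteq V$ be nonempty, and write $|F|=\ep n$. Put
\[u(F)=\lceil\ep^{1/4}m\rceil,\qquad s=u(F)/m,\qquad D(x)=|N(x)\cap F|.\]
Call $x$ \textbf{regular} if $D(x)\le2\ep d$. For $\mathbf v\in V^{u(F)}$ and $\theta\in\mathbb R$, define
\begin{align*}
Y(x)&=|\{i:\ v_i\ne x\text{ and }N(x)\cap N(v_i)\cap F\ne\emptyset\}|,\\
F[\mathbf v,\theta]&=\{x\in V:\ x\text{ is regular and }Y(x)/s-D(x)\ge\theta\}.
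\end{align*}
For fixed $F$ and $\mathbf v$, these sets are nested as $\theta$ varies. Hence each $F$ gives rise to at most $n^{u(F)+1}$ nonempty sets $F[\mathbf v,\theta]$.

\begin{lemma}\label{lem:halve}
Suppose that $F$ covers a stable set $S$ of size $\sigma$, and that $512RK^3<|F|\le\ep_0n$. Then some set $F[\mathbf v,\theta]$ covers $S$ and has size at most $|F|/2$.
\end{lemma}

\begin{proof}
We begin by choosing the distribution of the samples. For a probability measure $\mu$ supported on $S$, let
\[z(y)=m\,\mu(N(y))\qquad\text{and}\qquad\Phi(\mu)=\sum_{y\in F}(z(y)-1)^2.\]
Among the measures with $\mu(x)\le8/\sigma$ for all $x$, fix one that minimizes $\Phi$. Call $x\in S$ \textbf{free} if $\mu(x)<8/\sigma$. All but at most $\sigma/8$ vertices of $S$ are free. Define
\[h(y)=\mathbf 1_F(y)(z(y)-1),\qquad g=Ah,\qquad\bar g=\frac1m\sum_yh(y),\qquad\gamma=\frac\sigma{8m}=\frac\lambda{2K}.\]

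Since $S$ is stable and $\mu\le8/\sigma$, we have $z(y)\le1/2$ for all $y\in S$. As $F$ covers $S$, this gives $\Phi\ge\sigma/8$. Also, \eqref{eq:spec} with $f=m\mu$ gives $\Phi\le\lambda^2m^2\cdot8/\sigma$. Therefore
\begin{equation}\label{eq:Phi}
\gamma m\le\Phi=\sum_yh(y)^2\le2RK\le|F|.
\end{equation}
Now $|F|/m=\ep d$, so \eqref{eq:Phi} and the Cauchy--Schwarz inequality imply
\begin{equation}\label{eq:small}
\gamma\le\ep d\qquad\text{and}\qquad|\bar g|\le\frac{\sqrt{|F|\Phi}}m\le\ep d.
\end{equation}

\begin{claim}\label{clm:gap}
Every free vertex $x$ has $g(x)\ge\bar g+\gamma$. Fewer than $|F|/4$ vertices $x\in V$ have $g(x)>\bar g+\gamma/4$.
\end{claim}

\noindent To prove the claim, note that $\partial\Phi/\partial\mu(x)=2m\,g(x)$. If $x$ is free and $\mu(x')>0$, we may move a small amount of mass from $x'$ to $x$. Minimality therefore gives $g(x)\ge g(x')$. Averaging over $x'$ with respect to $\mu$,
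\[g(x)\ge\sum_{x'}\mu(x')g(x')=\frac1m\sum_yh(y)z(y)=\bar g+\frac\Phi m\ge\bar g+\gamma.\]
Next, by \eqref{eq:spec} and \eqref{eq:Phi}, the number of $x$ with $g(x)>\bar g+\gamma/4$ is at most
\[16\lambda^2\Phi/\gamma^2\le128RK^3<|F|/4.\]
This proves the claim.

Now choose $v_1,\ldots,v_{u(F)}$ independently from $\mu$. Put $\theta=\bar g+\gamma/2$ and $F'=F[\mathbf v,\theta]$. Each $Y(x)$ is binomial. By linearity of $G$, its success probability is
\[\sum_{v\ne x}\mu(v)\,|N(x)\cap N(v)\cap F|=\sum_{y\in N(x)\cap F}\mu(N(y))-\mu(x)D(x).\]
Consequently
\begin{equation}\label{eq:mean}
\E Y(x)=s\big(g(x)+D(x)-m\mu(x)D(x)\big).
\end{equation}

Suppose that $x$ is regular. Using $\sigma=4\lambda m/K$, $d\le\lambda^2$ and $\ep\le1/(32K^2)$, we get
\begin{equation}\label{eq:self}
0\le m\mu(x)D(x)\le\frac{16\ep dm}{\sigma}=\frac{4\ep Kd}\lambda\le4\ep K\lambda\le\frac\gamma4.
\end{equation}
Put $\tau=s(\theta+D(x))$ and $a=s\gamma/4$, so that $x\in F'$ exactly when $Y(x)\ge\tau$. By \eqref{eq:small}, $\tau+a\le4s\ep d$. When $\tau\ge0$, the bound in Lemma \ref{lem:chernoff} is therefore at most
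\[\exp\Big(-\frac{s\gamma^2}{128\ep d}\Big)\le\exp\Big(-\frac s{512K^2\ep}\Big)\le\exp\Big(-\frac{\ep^{-1/2}}{512}\Big)\le\frac\ep{16}.\]
Here we used $\lambda^2\ge d$, $s\ge\ep^{1/4}$, $K^2\le\ep^{-1/4}$ and \eqref{eq:c0}. Claim \ref{clm:gap}, \eqref{eq:mean} and \eqref{eq:self} now give two estimates for regular $x$.
\begin{itemize}
\item If $x$ is free, then $\E Y(x)\ge\tau+a$, so $\Pr(x\notin F')\le\ep/16$. (This is trivial when $\tau<0$.)
\item If $g(x)\le\bar g+\gamma/4$, then $0\le\E Y(x)\le\tau-a$, so $\Pr(x\in F')\le\ep/16$.
\end{itemize}

By Lemma \ref{lem:mix}, at most $R^2/|F|\le\sigma/8$ vertices are not regular. So at least $3\sigma/4$ vertices of $S$ are both free and regular. By Markov's inequality, the probability that $F'$ misses more than $\sigma/4$ of them is at most $1/4$. Likewise, the probability that $F'$ contains more than $|F|/4$ vertices with $g(x)\le\bar g+\gamma/4$ is at most $1/4$. Choose $\mathbf v$ for which neither event occurs. Then $F'$ covers $S$, and $|F'|\le|F|/2$ by Claim \ref{clm:gap}.
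\end{proof}

\subsection{Small Covers}

\begin{lemma}\label{lem:cover}
There is a family $\mathcal F$ of at most $K^{O(m\log n)}$ sets, each of size at most $512RK^3$, such that every stable set of size $\sigma$ is covered by a member of $\mathcal F$.
\end{lemma}

\begin{proof}
Let $u_0=\lceil48m\log(16/\ep_0)\rceil=O(m\log K)$, and let $\mathcal F_0=\{X(\mathbf v):\mathbf v\in V^{u_0}\}$. Given $\mathcal F_i$, let $\mathcal F_{i+1}$ consist of all nonempty sets $F[\mathbf v,\theta]$ with $F\in\mathcal F_i$ and $0<|F|\le2^{-i}n$. Then
\[|\mathcal F_{i+1}|\le|\mathcal F_i|\cdot n^{2^{-i/4}m+2}.\]
Let $\mathcal F$ consist of the sets of size at most $512RK^3$ in $\bigcup_{i\le2m}\mathcal F_i$. As $\sum_{i\ge0}2^{-i/4}<7$ and $K\ge2$,
\[|\mathcal F|\le(2m+1)\,n^{u_0+11m}\le K^{O(m\log n)}.\]

Let $S$ be stable of size $\sigma$. Apply Lemma \ref{lem:sample} with $T=S$ and $u=u_0$, so that both error probabilities are at most $\ep_0/16$. By Markov's inequality, some $F_0\in\mathcal F_0$ covers $S$ and satisfies
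\[|F_0|\le2RK+\ep_0n/2.\]
If $|F_0|\le512RK^3$, we are done. Otherwise the last inequality implies $|F_0|\le\ep_0n$.

As long as $|F_i|>512RK^3$, Lemma \ref{lem:halve} supplies a cover $F_{i+1}\in\mathcal F_{i+1}$ of $S$ with $|F_{i+1}|\le|F_i|/2$. Such a step requires $2^{-i}n>R\ge m$, and so $i<\log_2d<m$ by \eqref{eq:m}. Within $2m$ steps we thus reach a member of $\mathcal F$.
\end{proof}

\subsection{From Covers to Supersets}

We now finish the proof of Theorem \ref{thm:stable}. Let $u_1=\lceil48m\log(2n)\rceil$, and fix a nonempty $F\in\mathcal F$. Call $\mathbf v\in F^{u_1}$ \textbf{good} for $S$ if $S\subseteq X(\mathbf v)$ and $|X(\mathbf v)|\le2RK$. There are too many sequences in $F^{u_1}$ to use them all, but a short random list of them suffices.

Suppose that $F$ covers the stable set $S$ of size $\sigma$, and put $T=S\cap F$. Then
\[\frac{|T|}{|F|}\ge\frac{2R/K}{512RK^3}=\frac1{256K^4}\ge K^{-12}.\]
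By Lemma \ref{lem:sample} and a union bound over the $n$ vertices, a uniform member of $T^{u_1}$ satisfies $S\subseteq X(\mathbf v)\subseteq\Lambda$ with probability at least $1/2$. So a uniform member of $F^{u_1}$ is good for $S$ with probability at least $K^{-12u_1}/2$.

Choose $\lceil2nK^{12u_1}\rceil$ members of $F^{u_1}$ independently and uniformly. The probability that none is good for $S$ is at most $e^{-n}$, and there are at most $2^n$ sets $S$. Hence some list of this length contains a good sequence for every stable set of size $\sigma$ covered by $F$.

Fix such a list for each $F\in\mathcal F$, and take all the sets $X(\mathbf v)$ of size at most $2RK$ that arise from these lists. By Lemma \ref{lem:cover}, every stable set of size $\sigma$ lies in one of them. Their number is at most
\[|\mathcal F|\cdot\lceil2nK^{12u_1}\rceil\le K^{O(m\log n)}.\]
This proves Theorem \ref{thm:stable}. \qed

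\section{Independent Sets - Proof of Theorem \ref{thm:count}}\label{sec:count}

For a nonempty independent set $I$, let $\sigma(I)$ be the largest size of a stable set containing $I$. This is defined because $I$ is itself stable, and $\sigma(I)\le2R$. The next lemma uses the algorithm of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem:kw}
Let $\sigma\le2R$ be a positive integer, let $K=4R/\sigma$, and let $|W|\le2RK$. There is a family of at most $K^{O(m\log n)}$ sets, each of size at most $\sigma$, such that every independent set $I\subseteq W$ with $\sigma(I)=\sigma$ is contained in a member of the family.
\end{lemma}

\begin{proof}
Fix an order on $V$. Given $I$, start with $Z=W$. We will keep $I\subseteq Z$ throughout. While $|Z|>\sigma$, the set $Z$ is not stable, by the definition of $\sigma(I)$. Let $v$ be the first vertex of $Z$ with $|N(v)\cap Z|>|Z|/(16m)$.
\begin{itemize}
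\item If $v\notin I$, delete $v$ from $Z$.
\item If $v\in I$, \textbf{record} $v$ and delete $N(v)$ from $Z$.
\end{itemize}
Each step makes $Z$ smaller and deletes no vertex of $I$. The procedure therefore ends with $I\subseteq Z$ and $|Z|\le\sigma$.

Each recorded vertex multiplies $|Z|$ by less than $1-1/(16m)$. So the number of recorded vertices is at most
\[1+16m\log(2RK/\sigma)\le1+32m\log K.\]
Given $W$, $\sigma$ and the set of recorded vertices, we can replay the procedure without knowing $I$. The number of possible final sets is thus at most $(n+1)^{1+32m\log K}\le K^{O(m\log n)}$.
\end{proof}

Every independent set $I$ with $\sigma(I)=\sigma$ lies in a stable set of size $\sigma$, and hence in a member $W$ of the family given by Theorem \ref{thm:stable}. Apply Lemma \ref{lem:kw} to each such $W$. We find an absolute constant $C\ge1$ such that all these $I$ lie in one of at most $K^{Cm\log n}$ sets of size at most $\sigma=4R/K$.

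For $t\ge Cm\log n$, the number of independent $t$-sets with $\sigma(I)=\sigma$ is therefore at most
\[K^{Cm\log n}\binom\sigma t\le K^{Cm\log n}\left(\frac{4eR}{Kt}\right)^t\le\left(\frac{4eR}t\right)^t.\]
There are at most $n\le e^t$ values of $\sigma$, and $4e^2<30$. Theorem \ref{thm:count} follows. \qed

\section{Ramsey Numbers - Proof of Theorem \ref{thm:main}}\label{sec:ramsey}

\subsection{The Lower Bound}

We use the following facts about generalized polygons; see \cite{BCN,LUW} and the summary in \cite{MV}. Call $q$ \textbf{admissible} if it is a power of $2$ when $k=2$, an odd power of $2$ when $k=3$, and an odd power of $3$ when $k=5$. For admissible $q$ there is a generalized $(k+1)$-gon of order $(q,q)$ that has a polarity $\varphi$. It has $n=1+q+\cdots+q^k$ points and $n$ lines. Its incidence graph is $(q+1)$-regular with girth $2k+2$, and all singular values of its incidence matrix, other than the trivial one $q+1$, are at most $\sqrt{3q}$.

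Join two points $x,y$ when $x$ lies on the line $\varphi(y)$. This gives an $(n,d,\lambda)$-graph $G$ with $d=q+1$ and $\lambda=\sqrt{3d}$. It is linear, because two points lie on at most one line. It contains no $C_{2k}$, because a cycle $x_1x_2\ldots x_{2k}$ would give the cycle $x_1,\varphi(x_2),x_3,\ldots,\varphi(x_{2k})$ of length $2k$ in the incidence graph.

Let $B$ be the set of vertices with loops. Two distinct adjacent vertices of $B$ would have two common neighbors, so $|N(y)\cap B|=1$ for every $y\in B$. Thus either $|B|<16m$, or $B$ is stable and $|B|\le2R$. For large $q$, the set $U=V\setminus B$ therefore has size $N\ge n/2$.

We now apply the overlay argument of Alon and R\"odl \cite{AR}. Let $G_1=G[U]$, and let $G_2$ be the image of $G_1$ under a uniformly random permutation of $U$. Put $t_0=\lceil Cm\log n\rceil$. By Theorem \ref{thm:count}, the expected number of $t_0$-sets that are independent in both $G_1$ and $G_2$ is at most
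\[\frac{(30R/t_0)^{2t_0}}{\binom N{t_0}}\le\left(\frac{900R^2}{t_0N}\right)^{t_0}\le\left(\frac{5400m}{t_0}\right)^{t_0},\]
where we used $R^2=3mn$. For large $q$ this is less than $1$, so some permutation leaves no such set.

Color the edges of $G_1$ red, the remaining edges of $G_2$ blue, and all other pairs in $U$ green. There is no red or blue $C_{2k}$ and no green $K_{t_0}$. Hence
\[r(H_1,H_2,K_{t_0})>n/2\ge q^k/2,\qquad\text{where }t_0=\Theta(q^{k-1}\log q).\]
Given a large $t$, take the largest admissible $q$ for which $t_0\le t$. Consecutive admissible values differ by a factor of at most $9$, so $q^{k-1}=\Theta(t/\log t)$. This gives the lower bound in Theorem \ref{thm:main}.

\subsection{The Upper Bound}

The argument is standard (compare \cite{AR,CLRZ}), and we include it for completeness. We use a theorem of Alon, Krivelevich and Sudakov \cite{AKS}. It states that if a graph has maximum degree at most $\Delta$, and each neighborhood spans at most $\Delta^2/f$ edges, where $2\le f\le\Delta^2$, then its chromatic number is $O(\Delta/\log f)$.

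Consider a coloring of $K_N$, with $N\ge t$, that has no red $H_1$, no blue $H_2$ and no green $K_t$. Let $\Gamma$ be the graph of red and blue edges. There is a constant $c\ge1$ such that any $x$ vertices span at most $cx^{1+1/k}$ edges of $\Gamma$.

Put $\Delta=4cN^{1/k}$, and delete the vertices of degree greater than $\Delta$. At least $N/2$ vertices remain, and each remaining neighborhood spans at most $c\Delta^{3/2}$ edges. The quoted theorem, with $f=\sqrt\Delta/c$, now gives
\[t>\alpha(\Gamma)=\Omega\left(N^{1-1/k}\log N\right)=\Omega\left(N^{1-1/k}\log t\right).\]
Thus $N=O((t/\log t)^{k/(k-1)})$, and the proof is complete. \qed

\section{Concluding Remarks}

The condition $t\ge Cm\log n$ in Theorem \ref{thm:count} is best possible up to the constant. If the conclusion held for polarity graphs with $m\ll t\ll m\log n$, then the overlay in Section \ref{sec:ramsey} would contradict the upper bound in Theorem \ref{thm:main}.

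Our argument gives no useful value for the constant in Theorem \ref{thm:main}. The union of two randomly placed polarity graphs of projective planes has degree about $2\sqrt n$. We expect its independence number to agree asymptotically with that of a random graph of the same degree, namely $\frac12\sqrt n\log n$. If this is so, and if no coloring does better, we arrive at the following statement.

\begin{conjecture}
\[r(C_4,C_4,K_t)=(1+o(1))\,\frac{t^2}{\log^2t}.\]
\end{conjecture}

\end{document}
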